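# Integrable sectors and conserved charges of all-to-all interacting SU(N) atoms: from classical to quantum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which symmetry sectors of $N$-level atoms in a far-detuned cavity are classically integrable, for every $N\ge3$ and all nonzero couplings. For $N=3$, Balducci and Ziolkowska found numerically that mixed-symmetry sectors are chaotic while the totally symmetric one is regular, and they left $N>3$ open. We prove that a sector is integrable by meromorphic first integrals in exactly two cases: the couplings are those of a spin, or $N=3$ and the representation $D(p,q)$ has $pq=0$. For $N\ge4$ even the totally symmetric sector is therefore non-integrable, including at equal couplings. Outside an explicit hypersurface of couplings we find all conserved quantities. Classically, the energy is the only one in every sector. In the quantum model of $L$ atoms, every magnetization-conserving $k$-body charge with $2k<L$ is generated by the Hamiltonian, the magnetization and the site permutations.

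## I. Introduction

Atoms coupled to a far-detuned cavity mode interact only through collective variables. Such systems have a controlled classical limit and a Hilbert space that splits into many symmetry sectors, so they are a convenient place to compare classical and quantum integrability. Two-level atoms are always regular in this setting, while three-level atoms can be chaotic [1–3].

Balducci and Ziolkowska [1] recently resolved the three-level model into sectors, using the Schur-Weyl duality. Their level statistics and classical trajectories indicate chaos in the mixed-symmetry sectors. They explained this by counting degrees of freedom, following Gnutzmann, Haake and Kuś [4]. Such a count proves integrability when one degree of freedom is left, but it cannot exclude further conservation laws when more are left. Ref. [1] also asked whether any sector stays regular for $N>3$ levels. The closest rigorous result that we know is by Sawicki and Kuś [5], who proved the non-integrability of a different SU(3) Hamiltonian on one coadjoint orbit.

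In this work we settle the question of integrability for all $N$, and then describe the conserved quantities.

The first result (Theorem 1) is a classification of the integrable classical sectors, valid for all nonzero couplings and all magnetizations. It shows that the count of Ref. [1] is sharp, and that the regularity of the totally symmetric sector is special to $N=3$. It also corrects the statement in Ref. [1] that equal couplings are integrable for every $N$.

The second result (Theorem 2) excludes even a single additional first integral, in every sector. It holds for couplings outside an explicit hypersurface.

The third result (Theorem 3) concerns the quantum model at finite size, for the same couplings. It shows that no few-body charge refines the Schur-Weyl sectors. This is an all-to-all counterpart of the proofs of absence of local charges in spin chains, begun by Shiraishi [6,7].

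All three results come from one family of periodic orbits in complex time. Obstructions to integrability from complex loops go back to Ziglin [8], and were developed by Morales-Ruiz and Ramis [9] and, near resonant periodic orbits, by Yagasaki [10]. As in those works, our classical statements concern meromorphic integrals on the complexified phase space. We do not prove positive Lyapunov exponents or random-matrix statistics.

The paper is organized as follows. Section II introduces the model, and Sec. III treats the integrable cases. Section IV constructs the periodic orbits. Sections V, VI and VII prove the three theorems, and Sec. VIII concludes. Auxiliary proofs are in the Appendices.

## II. Model: cavity QED with SU(N) atoms

In this Section we define the Hamiltonian (Sec. II A), its classical limit (Sec. II B), and a sequence of matrices that encodes the couplings (Sec. II C).

### A. Collective Hamiltonian and its sectors

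Each site $j=1,\dots,L$ holds $n_j$ bosons with $N\ge3$ levels. To an $N\times N$ matrix $\ell$ we associate the collective operator $\hat\ell=\sum_{j,\alpha,\beta}\ell_{\alpha\beta}\hat b^\dagger_{j,\alpha}\hat b_{j,\beta}$. With equally spaced levels, the ladder Hamiltonian of Ref. [1] is

$$\hat H=h\hat M-\frac1L\,\hat f\hat e,\qquad e=f^{T}=\sum_{\alpha=1}^{N-1}g_\alpha E_{\alpha,\alpha+1},\qquad M=\sum_{\alpha=1}^N\frac{N+1-2\alpha}{2}E_{\alpha\alpha}. \tag{1}$$

Here $E_{\alpha\beta}$ are the matrix units, and the couplings $g_\alpha$ are real and nonzero. Conjugation by a diagonal matrix fixes $M$ and gives

$$e=\sum_\alpha c_\alpha E_{\alpha,\alpha+1},\qquad f=\sum_\alpha E_{\alpha+1,\alpha},\qquad c_\alpha=g_\alpha^2 . \tag{2}$$

This one-site similarity transformation affects none of our statements, so we use Eq. (2) from now on.

For any occupations $n_j$, the Hamiltonian preserves the magnetization $\hat M$ and each irreducible representation of the collective SU($N$). For $n_j>1$ this decomposition is finer than the one used in Ref. [1]. For example, with $N=3$ and $n_j=2$, the totally symmetric subspace contains every SU(3) representation whose Young diagram has $2L$ boxes and rows of even length [11]. Its spectrum is a superposition of many sectors, so Poisson statistics there is not evidence of regular motion.

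### B. Classical limit

As $L\to\infty$ with highest weight $L\lambda$, the one-body density matrix $x$ moves among the Hermitian matrices with spectrum $\lambda$ [1,4]. The totally symmetric sector with one atom per site has $\lambda=(1,0,\dots,0)$. For $N=3$, the labels $p,q$ of $D(p,q)$ are proportional to $\lambda_1-\lambda_2$ and $\lambda_2-\lambda_3$.

We subtract the trace of $x$ and exclude the trivial case $\lambda=0$. The complexified phase space $\mathcal O_\lambda$ is the set of all complex matrices similar to $\operatorname{diag}\lambda$. The proofs allow complex $\lambda$.

Each $\ell\in\mathfrak{sl}_N$ is identified with the function $\ell(x)=\operatorname{tr}(\ell x)$, and the Poisson bracket is $\{\ell,\ell'\}=[\ell,\ell']$, with a factor $i$ absorbed into time. We write $X_F=\{F,\cdot\}$. The flow of $X_\ell$ is $x\mapsto\exp(-\tau\ell)\,x\exp(\tau\ell)$. Products such as $ef$ denote products of functions.

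A *sector* is a level set

$$\Sigma=\{x\in\mathcal O_\lambda: M(x)=m\}.$$

It is an irreducible variety (App. A). Dividing by the flow of $X_M$ gives the reduced phase space, of dimension $\dim\mathcal O_\lambda-2$. The field term is constant on it, so up to a sign the dynamics is generated by

$$H=ef. \tag{3}$$

A *first integral* is a meromorphic function on $\Sigma$ annihilated by $X_M$ and $X_H$. A sector is *integrable* if it has functionally independent first integrals whose generic joint level sets in the reduced phase space are isotropic. This includes both Liouville integrability and noncommutative integrability [12].

### C. Finite differences of the couplings

Let $\mathfrak g_j\subset\mathfrak{sl}_N$ consist of the matrices supported on the diagonal $\beta-\alpha=j$. We call its elements homogeneous of degree $j$. They satisfy $[M,\ell]=j\ell$. Define

$$\psi_0=e,\qquad \psi_{k+1}=[f,\psi_k],\qquad \psi_k\in\mathfrak g_{1-k}.$$

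Commuting with $f$ takes first differences along a diagonal. Setting $c_0=c_N=0$, we find for $1\le k\le N$

$$\psi_k=\sum_{\alpha=1}^{N-k+1}\Big[\sum_{j=0}^k(-1)^j\binom kj c_{\alpha-1+j}\Big]E_{\alpha+k-1,\alpha}, \tag{4}$$

and $\psi_{N+1}=0$. With $\kappa_\alpha=c_{\alpha-1}-2c_\alpha+c_{\alpha+1}$, this gives

$$[\psi_1,E_{\alpha,\alpha+1}]=\kappa_\alpha E_{\alpha,\alpha+1},\qquad \psi_2=\sum_\alpha\kappa_\alpha E_{\alpha+1,\alpha},\qquad \psi_3=\sum_\alpha(\kappa_\alpha-\kappa_{\alpha+1})E_{\alpha+2,\alpha}. \tag{5}$$

The sequence $\kappa_\alpha$ is constant exactly when

$$g_\alpha^2\propto\alpha(N-\alpha). \tag{6}$$

We call these the *spin couplings*, because $e,f,M$ then span the algebra of a spin $(N-1)/2$. Equal couplings satisfy Eq. (6) for $N=3$, but not for $N\ge4$.

## III. Warm-up: the integrable sectors

There are two elementary sources of integrability, both present in Ref. [1].

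First, suppose that $N=3$ and two entries of $\lambda$ coincide, so that $pq=0$. Then $\dim\mathcal O_\lambda=4$, the reduced phase space is a surface, and the energy suffices.

Second, suppose that Eq. (6) holds. Then $e,f,M$ generate an action of $SL_2$, and its rational invariants are first integrals. By Rosenlicht's theorem [13], they separate generic orbits. If $e$ vanished identically on $\Sigma$, the dynamics would be trivial. Otherwise $X_eM=-e$ shows that the orbits are transverse to $\Sigma$ at its generic points, so these points lie on generic orbits. Each orbit meets $\Sigma$ there in dimension at most two, and one direction is $X_M$. The reduced level sets thus have dimension at most one, and are isotropic.

## IV. Complex periodic orbits at zero energy

In this Section we derive a constraint obeyed by every first integral. We need it on two phase spaces: $Y=\mathcal O_\lambda$ and, in Sec. VII, $Y=T^*SL_N$. On both, $\mathfrak{sl}_N$ is realized by functions with $\{\ell,\ell'\}=[\ell,\ell']$ and complete flows. We write $\Sigma=\{M=m\}\subset Y$ in either case.

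### A. The orbits

On the hypersurface $f=0$ we have $X_H=eX_f$. The trajectories therefore lie on the flow lines $x(\tau)$ of $X_f$, which we simply call lines. Along a line, $e$ is the polynomial

$$e_x(\tau)=\sum_k\psi_k(x)\frac{\tau^k}{k!}, \tag{7}$$

and physical time obeys $dt=d\tau/e_x(\tau)$. A loop around a zero of $e_x$ is a periodic orbit in complex time, and its period is a residue.

Define

$$S=\{x\in\Sigma: f(x)=0,\ \deg e_x\ge2\},\qquad U=\operatorname{span}\{\psi_0,\dots,\psi_N\},$$

$$U_x=\{\ell\in U:\ [f,\ell](x)=[M,\ell](x)=0\}. \tag{8}$$

A tangent vector $\xi$ acts on $U$ in a way recorded by the polynomial $\sum_k\xi(\psi_k)\tau^k/k!$. For $X_f$ and $X_M$ these polynomials are $e_x'$ and $e_x-\tau e_x'$, which are linearly independent when $\deg e_x\ge2$. Hence $S$ is smooth, and $U_x$ has codimension two in $U$ and depends continuously on $x$. For $\ell\in U_x$, the vector $X_\ell(x)$ is tangent to $S$.

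### B. The constraint on first integrals

Call $x\in S$ *generic* if $e(x)\neq0$, and if the degree $r$ of $e_y$ and the multiplicities of its zeros are constant for $y\in S$ near $x$. Generic points are dense in $S$.

Fix a generic $x$. Since $\{M,\psi_r\}=(1-r)\psi_r\ne0$, the reduced phase space is represented by the symplectic manifold

$$P=\{y\in\Sigma:\psi_r(y)=\psi_r(x)\}.$$

It contains the whole line through $x$, and $\psi_{r-1}$ is an affine coordinate on that line. Let $\Gamma$ be a connected subset of the line, made of a small circle around each zero of $e_x$ and of arcs joining these circles to $\tau=0$. We take $\Gamma$ to avoid the zeros, so that near $\Gamma$ the function $H$ has a simple zero along $S\cap P$.

**Lemma 1.** *Let $F$ be a first integral that is defined and holomorphic near $\Gamma$. Then $X_\ell F(x)=0$ for every $\ell\in U_x$.*

*Proof.* Use coordinates $(\tau,z)$ on $S\cap P$, where $z$ labels the lines. Then $X_H=e\,\partial_\tau$. The Hamiltonian vector field of $F$ on $P$ is tangent to $H=0$ and commutes with $X_H$. Write it as $v\,\partial_\tau+Z$, where $Z$ points in the $z$ directions. Commutation says that $Z$ does not depend on $\tau$, and that

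$$\frac{Ze}{e^2}=\partial_\tau\Big(\frac ve\Big). \tag{9}$$

On the line through $x$, the function $Ze$ is a polynomial of degree at most $r$. Since $v/e$ is single valued on $\Gamma$, all residues of $Ze/e^2$ vanish. This rational function thus has a rational primitive, which we may take to be $O(\tau^{1-r})$ at infinity.

At a zero of $e_x$ of multiplicity $j$, genericity implies that $Ze$ vanishes to order at least $j-1$. The primitive therefore has a pole of order at most $j$ there. It follows that the primitive is $R/e_x$, with $R$ a polynomial of degree at most one, and

$$Ze=R'e_x-Re_x'\in\operatorname{span}\{e_x',\ e_x-\tau e_x'\}.$$

So $Z$ acts on $U$ as a combination of $X_f$ and $X_M$, and $v\,\partial_\tau+Z$ annihilates $U_x$ at $x$. By antisymmetry of the bracket, this is the claim. ∎

The lemma also applies to a global first integral $F\not\equiv0$. Multiplying by a power of $H$ makes $F$ holomorphic and nonzero at almost all points of a given component of $S$. On the line through such a point the singularities of $F$ are discrete, so $\Gamma$ can avoid them. By continuity, the conclusion then holds wherever the restriction $F|_S$ is holomorphic. This restriction is also invariant under $X_f$ and $X_M$.

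## V. Integrability vs non-integrability in the classical limit

We can now show that Sec. III exhausts the integrable cases.

**Theorem 1.** *Let $N\ge3$ and let all $g_\alpha$ be nonzero. For any $\lambda\neq0$ and any $m$, the sector $(\lambda,m)$ is integrable if and only if either $g_\alpha^2\propto\alpha(N-\alpha)$, or $N=3$ and two entries of $\lambda$ coincide.*

We first derive a necessary condition for integrability (Sec. V A), and then exhibit a point that violates it (Sec. V B).

### A. A necessary condition

**Lemma 2.** *In an integrable sector, $[\ell,\ell'](x)=0$ for all $x\in S$ and all $\ell,\ell'\in U_x$.*

*Proof.* Let $F_1,\dots,F_s$ be independent integrals with isotropic level sets. The field $X_H$ is tangent to these sets, so $H$ is constant on them, and we may take $F_1=H$. After multiplying the others by powers of $H$, choose a generic $x\in S$ and a set $\Gamma$ near which all $F_i$ are holomorphic. Such points $x$ are dense in any given component of $S$.

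The integrals may become dependent on $S$. We repair this by the argument of Ziglin's lemma [8]. The form $dF_1\wedge\dots\wedge dF_s$ on $P$ vanishes along $S\cap P$ to some finite order $\nu$. Suppose that $\nu>0$. Then the restrictions of $F_2,\dots,F_s$ to $S\cap P$ are dependent. After moving $x$ slightly and relabeling, we have on $S\cap P$ near $x$

$$F_s=\Phi(F_2,\dots,F_{s-1}),$$

with $\Phi$ holomorphic. The $F_i$ are constant along lines, so this relation holds near all of $\Gamma$. Replace $F_s$ by $[F_s-\Phi(F_2,\dots,F_{s-1})]/H$. This is again a holomorphic first integral near $\Gamma$. The replacement lowers $\nu$ by one and leaves the common kernel of the differentials unchanged away from $S$.

After $\nu$ steps, and one more small move of $x$, the differentials are independent at $x$. Their common kernel there is isotropic by continuity. By Lemma 1 it contains $X_\ell(x)$, modulo $X_M$, for every $\ell\in U_x$. Hence $[\ell,\ell'](x)=0$. This holds at a dense set of points, and so on all of $S$. ∎

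### B. Proof of Theorem 1

Assume that $\kappa_\alpha$ is not constant, and that $\lambda$ has distinct entries if $N=3$. We claim that there are indices $\mu,\alpha$ with

$$(\kappa_\mu-\kappa_{\mu+1})(2\kappa_\alpha-\kappa_\mu-\kappa_{\mu+1})\ne0, \tag{10}$$

where $\alpha\in\{\mu-1,\mu+2\}$ if $N\ge4$, and $\mu=\alpha=1$ if $N=3$.

For $N=3$ the product is $(\kappa_1-\kappa_2)^2$. For $N\ge4$, choose $j$ such that $t=\kappa_j-\kappa_{j+1}$ and $t'=\kappa_{j+1}-\kappa_{j+2}$ are not both zero. The choices $(\mu,\alpha)=(j,j+2)$ and $(j+1,j)$ give the products $-t(t+2t')$ and $t'(2t+t')$. These vanish together only if $t=t'=0$, which proves the claim.

Now consider the matrix

$$x_0=E_{\mu,\mu+2}+E_{\alpha+1,\alpha}. \tag{11}$$

It is nilpotent, of rank one if $N\ge4$ and of rank two if $N=3$. Among $f$, $M$ and the $\psi_k$, only two functions are nonzero at $x_0$:

$$\psi_0(x_0)=c_\alpha,\qquad \psi_3(x_0)=\kappa_\mu-\kappa_{\mu+1}\equiv\delta .$$

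Thus $e_{x_0}$ has degree three. By Eq. (8), the space $U_{x_0}$ contains $\psi_1$ and $2\delta\,\psi_0+c_\alpha\psi_3$. Equation (5) gives

$$[\psi_1,\ 2\delta\,\psi_0+c_\alpha\psi_3](x_0)=c_\alpha\,\delta\,(2\kappa_\alpha-\kappa_\mu-\kappa_{\mu+1})\neq0 . \tag{12}$$

The point $x_0$ does not lie in the sector. However, App. A provides points $x_\epsilon\in S$ with $\epsilon x_\epsilon\to x_0$ as $\epsilon\to0$. The space $U_x$ and the condition of Lemma 2 are unchanged by rescaling $x$. If the sector were integrable, that condition would pass to the limit $x_0$, contradicting Eq. (12). Together with Sec. III, this proves Theorem 1. ∎

For $N\ge4$, then, no choice of magnetization or permutation symmetry restores integrability. This answers the question raised in Ref. [1].

## VI. Absence of hidden classical integrals

A non-integrable system may still have some additional integrals. In this Section we exclude them for generic couplings.

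### A. Generic couplings

For $N\ge4$, write Eq. (4) as

$$\psi_{N-2}=s_1E_{N-2,1}+s_2E_{N-1,2}+s_3E_{N,3}.$$

With $A=s_1-s_2$ and $B=s_2-s_3$, it follows that

$$\psi_{N-1}=AE_{N-1,1}+BE_{N,2},\qquad\psi_N=(A-B)E_{N1}.$$

Define

$$\begin{aligned}\Delta_3&=c_1-c_2,\\ \Delta_4&=AB(A+B)(A-B),\\ \Delta_N&=(A-B)\,s_1s_2s_3\,u_1u_2(u_1+u_2)\,w\qquad(N\ge5),\end{aligned} \tag{13}$$

where

$$u_1=\kappa_{N-2}-\kappa_1,\qquad u_2=\kappa_{N-1}-\kappa_2,\qquad w=B(s_1\kappa_{N-2}-s_2\kappa_1)-A(s_2\kappa_{N-1}-s_3\kappa_2).$$

Each $\Delta_N$ is a nonzero polynomial in the $c_\alpha$ (App. B), and $\Delta_N\ne0$ implies $\psi_N\ne0$.

**Theorem 2.** *If $\Delta_N\ne0$, then in every sector $(\lambda,m)$ every first integral $F$ satisfies $dF\wedge dH=0$.*

Some condition on the couplings is needed. If $g_\alpha=g_{N-\alpha}$, for instance, then $e$ and $f$ lie in an orthogonal or symplectic subalgebra, whose Casimirs are conserved.

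### B. Closing the constraints under the Dirac bracket

The key step extends Lemma 1 from $U$ to the whole Lie algebra. It holds on both phase spaces $Y$.

**Lemma 3.** *Let $\Delta_N\neq0$. Let $F$ be a first integral that is holomorphic at almost all points of a component of $S$ on which $\psi_N\not\equiv0$. Then on that component $F|_S$ is annihilated by every vector $X_\ell(x)$, $\ell\in\mathfrak{sl}_N$, that is tangent to $S$.*

*Proof.* The flows of $X_f$ and $X_M$ preserve the statement. They move any point of $S$ with $\psi_N\ne0$ into the slice

$$\mathcal R=\{f=0,\ \psi_{N-1}=0,\ \psi_N=1,\ M=m\}.$$

On $\mathcal R$, the only nonzero brackets among the four constraints are $\{f,\psi_{N-1}\}=1$ and $\{\psi_N,M\}=N-1$. So $\mathcal R$ is symplectic, with the Dirac bracket [14]

$$\{a,b\}^*=[a,b]+[a,f]\,[\psi_{N-1},b]-[a,\psi_{N-1}]\,[f,b]+\frac{[a,\psi_N]\,[M,b]-[a,M]\,[\psi_N,b]}{N-1} \tag{14}$$

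for $a,b\in\mathfrak{sl}_N$. If $X_\ell(x)$ is tangent to $S$, it differs from the Dirac vector field of $\ell$ by a combination of $X_f$ and $X_M$. It therefore suffices to show that $\{F,\ell\}^*=0$ for all $\ell$.

Let $V$ be the span of the homogeneous $\ell$ with $\{F,\ell\}^*=0$. It contains the four constraints. It also contains $U$. Indeed, the Dirac vector field of $\psi_k$ has the form $X_\ell+\beta X_f+\gamma X_M$ with $\ell\in U$. Since it is tangent to $S$, we have $\ell\in U_x$, and Lemma 1 applies.

Functions that commute with $F$ are closed under products and brackets. Equation (14) therefore gives the following rule.

> **(R)** Let $a,b\in V$ be homogeneous. Suppose that each of the four products in Eq. (14) vanishes on $\mathcal R$ or has both factors in $V$. Then $[a,b]\in V$.

In App. B we use (R) and $\Delta_N\ne0$ to show that $V$ contains $\mathfrak g_{\le 3-N}=\bigoplus_{j\le3-N}\mathfrak g_j$.

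Let $W$ be the largest subspace of $V$ that is stable under commutators with $f$, $M$, $\psi_{N-1}$ and $\psi_N$. It is graded, and (R) gives $[W,W]\subset V$. By the Jacobi identity, $W+[W,W]$ is again stable. Hence $W$ is a Lie subalgebra. It contains

$$U+\mathbb Cf+\mathbb CM+\mathfrak g_{\le3-N},$$

because this space is stable. Stability under $f$ and $M$ is clear. Commutators with $\psi_{N-1}$ and $\psi_N$ send elements of degree at most $1$ into $\mathfrak g_{\le3-N}$.

In particular, $W$ contains $e$, $f$, $E_{N1}$ and $E_{N2}$. Commuting $E_{N1}$ with $e$ a total of $2N-2$ times gives a nonzero multiple of $E_{1N}$. Hence $E_{12}=[E_{1N},E_{N2}]\in W$.

Suppose now that $E_{\beta,\beta+1}\in W$ for all $\beta\le\alpha$. Then $W$ contains $[E_{\alpha,\alpha+1},f]=E_{\alpha\alpha}-E_{\alpha+1,\alpha+1}$. It thus contains the components of $e$ and $f$ in the eigenspaces of the commutator with this matrix. The component of $f$ with eigenvalue $-2$ is $E_{\alpha+1,\alpha}$. The component of $e$ with eigenvalue $-1$ is $c_{\alpha-1}E_{\alpha-1,\alpha}+c_{\alpha+1}E_{\alpha+1,\alpha+2}$, which yields $E_{\alpha+1,\alpha+2}$ when $\alpha\le N-2$.

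By induction, $W$ contains all $E_{\alpha,\alpha+1}$ and $E_{\alpha+1,\alpha}$. So $V=W=\mathfrak{sl}_N$. ∎

### C. Proof of Theorem 2

Applying App. A to $x_0=E_{1N}$ shows that $S$ has a component with $\psi_N\not\equiv0$. Let $F\not\equiv0$ be a first integral, of order $\nu$ along this component.

On $\mathcal O_\lambda$ the vectors $X_\ell$ span the tangent spaces. By Lemma 3, $F/H^\nu$ restricts to a constant $a$ on the component. Then $F-aH^\nu$ is a first integral that is either zero or of higher order, and the subtraction does not change $dF\wedge dH$.

Iterating, we find that $dF\wedge dH$ vanishes to infinite order along the component. Since $\Sigma$ is irreducible, it vanishes identically. ∎

## VII. Conserved charges in the deep Hilbert space

We now return to the quantum model, with one atom per site and finite $L$. An operator is called $k$-body if it is a sum of terms that each act on at most $k$ sites. It need not be permutation invariant.

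**Theorem 3.** *Let $\Delta_N\ne0$ and $2k<L$. Every $k$-body operator $\hat Q$ that commutes with $\hat H$ and $\hat M$ has the form*

$$\hat Q=\sum_{2a+b\le k}\hat H^a\hat M^b\,\hat\Pi_{ab}, \tag{15}$$

*where each $\hat\Pi_{ab}$ is a linear combination of site permutations.*

Within a Schur-Weyl sector at fixed magnetization, such a charge therefore acts through a polynomial in the energy, of degree at most $k/2$.

### A. Reduction to a classical equation

The space of $k$-body operators is spanned by permuted copies of operators on the first $k$ sites. Those are fixed by the group $\mathrm S_{L-k}$ that permutes the other sites. By Frobenius reciprocity, every irreducible $\mathrm S_L$-subrepresentation of this space contains a nonzero vector fixed by $\mathrm S_{L-k}$. The charges form a subrepresentation, and the form (15) is stable under permutations. We may therefore assume that $\hat Q$ is fixed by $\mathrm S_{L-k}$.

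Let $\mathcal E$ be the algebra of operators on the first $k$ sites. Let $\mathcal U_d$ be the part of degree at most $d$ of the enveloping algebra of $\mathfrak{sl}_N$.

For $d\le L-k$, the collective operators identify $\mathcal U_d$ with the permutation-invariant $d$-body operators on the other $L-k$ sites. To see this, expand in the identity and traceless one-site operators. The invariant $d$-body operators then form $\bigoplus_{j\le d}\operatorname{Sym}^j\mathfrak{sl}_N$. A product $\hat\ell_1\cdots\hat\ell_j$ is the corresponding symmetrized $j$-body operator plus terms on fewer sites, and the Poincaré-Birkhoff-Witt theorem gives the claim.

Thus $\hat Q\in\mathcal E\otimes\mathcal U_k$. Its commutators with $\hat f\hat e$ and $\hat M$ lie in $\mathcal E\otimes\mathcal U_{k+1}$. Since $k+1\le L-k$, they vanish as elements of this abstract space.

The top-degree part of $\hat Q$ is a homogeneous polynomial map $F:\mathfrak{sl}_N\to\mathcal E$, of some degree $d\le k$. The commutator with $\hat\ell$ acts on it as

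$$\nabla_\ell F=\{\ell,F\}+\ell\cdot F,$$

where the dot is the action of $\mathfrak{sl}_N$ on $\mathcal E$ by commutators. The identity $[\hat f\hat e,\hat Q]=\hat f[\hat e,\hat Q]+[\hat f,\hat Q]\hat e$ then gives

$$(f\nabla_e+e\nabla_f)F=0,\qquad\nabla_MF=0. \tag{16}$$

We call $F$ a *covariant* if $\nabla_\ell F=0$ for all $\ell$.

### B. Solution of the classical equation

**Lemma 4.** *If $\Delta_N\ne0$, every polynomial solution of Eq. (16) has the form $F=\sum_{a,b}H^aM^bF_{ab}$, with polynomial covariants $F_{ab}$.*

*Proof.* On $T^*SL_N=\{(g,x)\}$, the flow of $X_\ell$ is

$$(g,x)\mapsto\big(g\exp(\tau\ell),\ \exp(-\tau\ell)\,x\exp(\tau\ell)\big).$$

Hence $X_\ell[g\cdot F(x)]=g\cdot\nabla_\ell F(x)$. For any rational solution of Eq. (16), the components of $g\cdot F(x)$ are therefore first integrals.

For $1\le j\le N-1$, let $y(x)$ be the traceless part of the matrix power $x^j$. It is a covariant, so $y\cdot F$ also solves Eq. (16). We claim that $y\cdot F=0$.

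Suppose not, and let $\nu$ be its order of vanishing on the hyperplane $f=0$. Then $G=(y\cdot F)/H^\nu$ is a solution that is finite and nonzero at generic points of the hyperplane. For $\ell=y(x)$ we have $[\ell,x]=0$, so $X_\ell$ is tangent to $S$ and $\nabla_\ell G(x)=\ell\cdot G(x)$. Lemma 3, applied for generic $m$, gives $y(x)\cdot G(x)=0$ on the hyperplane.

On the other hand, for generic $x$ the vector $G(x)$ lies in the image of $y(x)$ acting on $\mathcal E$. The hyperplane contains all traceless diagonal matrices. At its generic points this operator is therefore diagonalizable and has its generic rank, so $G(x)$ lies in the image there too. The kernel and image of a diagonalizable operator meet only in zero. Thus $G=0$ on the hyperplane, a contradiction.

For generic $x$, the matrices $y(x)$ span the centralizer of $x$. So $F(x)$ is fixed by this centralizer.

We now use a theorem of Kostant [15]. For a finite-dimensional representation of $PGL_N$, such as $\mathcal E$, there are homogeneous polynomial covariants $F_i$ with the following property. At each regular $x$, meaning one whose centralizer has minimal dimension, their values form a basis of the vectors fixed by the centralizer. Moreover, the non-regular $x$ form a set of codimension three.

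It follows that $F=\sum_iP_iF_i$, with rational functions $P_i$ that have no poles on the regular set. They are therefore polynomials. Equation (16) gives $\{H,P_i\}=\{M,P_i\}=0$. By App. C, each $P_i$ is a polynomial in $H$, $M$ and the Casimirs. We absorb the Casimirs into the covariants. ∎

### C. Proof of Theorem 3

Apply Lemma 4 to the top-degree part of $\hat Q$. We may take each $F_{ab}$ homogeneous of degree $d-2a-b$. Symmetrized ordering turns it into an operator $\hat I_{ab}\in\mathcal E\otimes\mathcal U_{d-2a-b}$ that commutes with all $\hat\ell$. Then

$$\hat Q-\sum_{a,b}(\hat f\hat e)^a\hat M^b\hat I_{ab}$$

commutes with $\hat f\hat e$ and $\hat M$, and has degree less than $d$. By induction on $d$, the operator $\hat Q$ is a sum of such terms, with $2a+b\le k$.

By the Schur-Weyl duality, each $\hat I_{ab}$ acts as a combination of site permutations. Substituting $\hat f\hat e=L(h\hat M-\hat H)$ gives Eq. (15). ∎

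## VIII. Conclusions

We have classified the integrable classical sectors of the far-detuned $N$-level ladder model. Beyond the spin couplings, they occur only for three-level atoms with $pq=0$. For four or more levels, non-integrability does not require the deep Hilbert space, since it is already present in the totally symmetric sector.

For couplings with $\Delta_N\neq0$, we have also shown that the known conservation laws are complete. This holds classically in every sector, and quantum mechanically for all magnetization-conserving charges that involve fewer than half of the atoms.

Several questions remain open. Theorems 2 and 3 do not cover the hypersurface $\Delta_N=0$, which includes equal couplings, and Theorem 3 assumes one atom per site. Our classical results do not exclude integrals that are smooth or analytic only on the real phase space. Finally, they do not determine the size of the chaotic region or the level statistics.

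## Appendix A: Geometry of the sectors

*Irreducibility.* The eigenspaces of $x$ define a map from $\mathcal O_\lambda$ to a flag variety of dimension $n\ge2$. Its fibers are affine spaces of dimension $n$, modeled on the nilradical of the stabilizer of the flag.

The function $M$ is affine on each fiber. It is constant there only if the matrix $M$ stabilizes the flag. This happens for finitely many flags, because $M$ has distinct eigenvalues. Away from these flags, $\Sigma$ is a bundle of affine hyperplanes over an irreducible base. The exceptional fibers have dimension $n<2n-1$, so they are not components of the hypersurface $\Sigma$.

*Approximation of nilpotent matrices.* Let $x_0$ be nilpotent of rank one. If $N=3$ and $\lambda$ has distinct entries, we also allow rank two. Assume that $f(x_0)=M(x_0)=0$ and $\deg e_{x_0}\ge2$. We construct $x_\epsilon\in S$ with $\epsilon x_\epsilon\to x_0$.

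If $\lambda_a\ne\lambda_b$, then $\operatorname{diag}\lambda+\epsilon^{-1}E_{ab}\in\mathcal O_\lambda$. In the rank-two case, use $\operatorname{diag}\lambda+\epsilon^{-1}(E_{12}+E_{23})$ instead. A fixed conjugation then gives $y_\epsilon\in\mathcal O_\lambda$ with $\epsilon y_\epsilon\to x_0$.

The vectors $X_f$ and $X_M$ are independent at $x_0$, as in Sec. IV A. Hence $g\mapsto(f,M)(gx_0g^{-1})$ is a submersion at $g=1$. The implicit function theorem gives $g_\epsilon\to1$ such that $(f,M)=(0,\epsilon m)$ at $g_\epsilon(\epsilon y_\epsilon)g_\epsilon^{-1}$. For small $\epsilon$, the point $x_\epsilon=g_\epsilon y_\epsilon g_\epsilon^{-1}$ lies in $S$.

## Appendix B: The lowest diagonals

We show that $\Delta_N\not\equiv0$, and that $\Delta_N\ne0$ implies $\mathfrak g_{\le3-N}\subset V$. In every case $\psi_N$ spans $\mathfrak g_{1-N}$. For $N\ge4$, we abbreviate $K_1=E_{N-1,1}$ and $K_2=E_{N,2}$. These span $\mathfrak g_{2-N}$.

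**The case $N=3$.** Here $\kappa_1-\kappa_2=3(c_2-c_1)\neq0$. So $f,\psi_2$ span $\mathfrak g_{-1}$, and $M,\psi_1$ span $\mathfrak g_0$.

**The case $N=4$.** Here $A=-3c_1+3c_2-c_3$ and $B=c_1-3c_2+3c_3$ are independent linear forms, so $\Delta_4\not\equiv0$. Consider the element of $V$

$$b=(A-B)\psi_2+(B\kappa_1-A\kappa_3)f=A(A+B)E_{21}+2AB\,E_{32}+B(A+B)E_{43}.$$

It satisfies $[\psi_3,b]=[\psi_4,b]=0$. Also, $[f,b]=(A-B)\psi_3$ vanishes on $\mathcal R$. The only surviving product in Eq. (14) is thus $[a,\psi_4][M,b]$.

Rule (R) with $a=\psi_1$ gives $b'=[\psi_1,b]\in V$. A second application, with $a=b'$, gives

$$[b',b]=2AB(A+B)\,(A^2K_1+B^2K_2)\in V.$$

When $\Delta_4\ne0$, this is independent of $\psi_3=AK_1+BK_2$. Hence $\mathfrak g_{-2}\subset V$. Moreover, $[f,b]$ and $[b',b]$ are independent, so $f,b,b'$ are independent and span $\mathfrak g_{-1}$.

**The case $N\ge5$.** Every $b\in\mathfrak g_{3-N}$ commutes with $\psi_{N-1}$ and $\psi_N$, by degree.

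Take $a=\psi_2$ and $b=\psi_{N-2}$. Then $[f,b]=\psi_{N-1}$ vanishes on $\mathcal R$, and $[a,\psi_N]=0$. All four products in Eq. (14) vanish, so $V$ contains

$$[\psi_2,\psi_{N-2}]=(s_1\kappa_{N-2}-s_2\kappa_1)K_1+(s_2\kappa_{N-1}-s_3\kappa_2)K_2 .$$

This is independent of $\psi_{N-1}$ because $w\ne0$. Hence $\mathfrak g_{2-N}\subset V$.

Next take $a=\psi_1$ and any $b\in V\cap\mathfrak g_{3-N}$. The factors $[\psi_1,\psi_{N-1}]$, $[f,b]$, $[\psi_1,\psi_N]$ and $[M,b]$ now all lie in $V$. Rule (R) gives $[\psi_1,b]\in V$.

The three matrix units in $\mathfrak g_{3-N}$ are eigenvectors of $[\psi_1,\cdot\,]$. Their eigenvalues differ by $u_1$, $u_2$ and $u_1+u_2$, so they are distinct. Since $s_1s_2s_3\neq0$, the vector $\psi_{N-2}$ is cyclic for this operator, and $\mathfrak g_{3-N}\subset V$.

Finally, $s_3$ is a nonzero linear form. The other factors of $\Delta_N$ are nonzero at $c=(1,0,\dots,0)$, where

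$$s_1=2-N,\quad s_2=1,\quad A-B=-N,\quad u_1=2,\quad u_2=-1,\quad w=2 .$$

Hence $\Delta_N\not\equiv0$.

## Appendix C: Polynomial first integrals

Let $\Delta_N\neq0$, and let $P$ be a polynomial on $\mathfrak{sl}_N$ that Poisson commutes with $H$ and $M$. Set

$$J=(M,H,\operatorname{tr}x^2,\dots,\operatorname{tr}x^N).$$

We show that $P$ is a polynomial in the components of $J$.

Choose nonzero numbers $a_\alpha$ with $\sum_\alpha a_\alpha=1$ and $a_1c_2\ne a_2c_1$. Consider the affine space $\mathcal T$ of matrices

$$x=\sum_\alpha a_\alpha E_{\alpha,\alpha+1}+tM+uE_{32}+\sum_{j=2}^Ny_jE_{j1},$$

with coordinates $t,u,y_2,\dots,y_N$. On $\mathcal T$ we have

$$M(x)=t\operatorname{tr}M^2,\qquad H=c_1y_2+c_2u,\qquad\operatorname{tr}x^2=t^2\operatorname{tr}M^2+2(a_1y_2+a_2u).$$

For $j\ge3$, the trace $\operatorname{tr}x^j$ equals $j\,a_1\cdots a_{j-1}y_j$ plus a polynomial in $t,u,y_2,\dots,y_{j-1}$. So $J:\mathcal T\to\mathbb C^{N+1}$ has a polynomial inverse. In particular, the components of $J$ are independent, and $P=p(J)$ on $\mathcal T$ for some polynomial $p$.

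By Theorem 2, $P$ is functionally dependent on $J$, and hence algebraically dependent on it. Let $\Phi(P,J)=0$ be an irreducible polynomial relation. Restricting to $\mathcal T$ shows that $\Phi(z,J)$ is divisible by $z-p(J)$. By irreducibility it is a constant multiple of $z-p(J)$, so $P=p(J)$ everywhere.
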